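\documentclass[preprint,authoryear]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\quot}{\operatorname{quot}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\last}{\operatorname{end}}
\newcommand{\run}{\mathrm{run}}
\newcommand{\late}{\mathrm{late}}
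\newcommand{\tick}{\mathrm{tick}}
\newcommand{\out}{\mathrm{out}}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}
\title{On the First-Order Properties of Random Binary Search Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the random binary search tree on $n$ keys, with its left child, right child and ancestor relations, and the probability $P_n(\varphi)$ that it satisfies a sentence $\varphi$. For uniformly distributed trees, such probabilities have simple asymptotics, even in monadic second-order logic.

In this paper we show that binary search trees obey no limit law, already in first-order logic. From any computable sequence of rationals in $[0,1]$ we compute a first-order sentence $\varphi$ such that $P_n(\varphi)$ has the same lower and upper limits as the sequence.

We deduce that: (i) the convergence law fails; (ii) the almost sure theory is undecidable, and in fact $\Pi^0_3$-complete; (iii) the limit probabilities are exactly the limit-computable numbers of $[0,1]$; (iv) every nonnegative limit-computable number is the decay exponent of some $P_n(\varphi)$. In particular, sparseness of regular tree languages is undecidable for this distribution, and no algorithm can find the asymptotics of combinatorial systems with integration.
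\end{abstract}
\end{frontmatter}

\section{Introduction}

In 1962, \citet{Hib62} analyzed the tree obtained by inserting $n$ keys in random order into an empty binary search tree. This random tree $\T_n$ has become a standard model in the analysis of algorithms. It also describes Quicksort, increasing binary trees \citep{BFS92} and the Yule process. Its shape has a short recursive definition: $\T_0$ is empty, and for $n\geqslant1$ the two subtrees of the root are independent copies of $\T_k$ and $\T_{n-1-k}$, where $k$ is uniform in $\{0,\ldots,n-1\}$.

We view a binary tree as a finite structure whose elements are the nodes, with three relations: left child, right child and ancestor. For a sentence $\varphi$ in this language we write
\[P_n(\varphi)=\Pr[\T_n\models\varphi].\]
For example, ``every node of the leftmost branch has a right child'' is a first-order sentence, and its probability tends to $1/e$.

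Since the zero-one law of \citet{GKLT69} and \citet{Fag76}, two questions are asked about any model of random structures. Does the probability of every sentence have a limit, that is, does the \emph{convergence law} hold? Can one decide whether the limit is $0$?

For trees, the known answers are positive. \citet{Woo97} proved the convergence law for monadic second-order logic on uniform rooted trees. \citet{McC02} proved a zero-one law for uniform labeled trees, and \citet{MZ21} did so for uniform and preferential attachment trees, all seen as graphs. \citet{NPS23} showed that the measure of a regular set of infinite trees is computable. \citet{ES25} showed that one can decide whether a regular language of finite binary trees is \emph{sparse}, meaning that its probability under the uniform distribution tends to $0$. They also showed that their characterization of sparseness breaks down for binary search trees. For the latter distribution, particular evaluations of random expressions have been analyzed \citep{CGM11,KR21}, but to our knowledge neither of the two questions had been answered.

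The purpose of this paper is to answer both, in the negative. We prove in Theorem~\ref{th:main} that from any computable sequence $(r_k)$ of rationals in $[0,1]$ one can compute a \emph{first-order} sentence $\varphi$ with
\begin{equation}\label{eq:main}
\liminf_{n\to\infty}P_n(\varphi)=\liminf_{k\to\infty}r_k,\qquad
\limsup_{n\to\infty}P_n(\varphi)=\limsup_{k\to\infty}r_k.
\end{equation}
Since $P_n(\varphi)$ is itself a computable sequence of rationals, this describes all the possible pairs of lower and upper limits.

\begin{remark}
Results of this kind are usually proved by defining a segment of arithmetic inside the random structure, as \citet{CHS87} did for ordered structures and \citet{FW90} for random permutations. Trees are too poor for this: even the monadic second-order theory of finite binary trees is decidable \citep{TW68}. In our proof the computation is carried by the probabilities themselves. As functions of $\log n$, they follow a polynomial differential equation, and we program this equation.
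\end{remark}

The argument is divided into four parts:
\begin{itemize}
\item Section~\ref{sec:cascades} will define \emph{cascades}, a class of polynomial differential equations with restricted feedback, and give their stability properties.
\item Section~\ref{sec:definability} will turn a cascade into a first-order sentence whose probability follows one of its solutions.
\item Section~\ref{sec:toolbox} will build signs, quotients and clocks from cascades, and use them to simulate a register machine.
\item Section~\ref{sec:limits} will prove \eqref{eq:main} and draw the consequences for logic and for analytic combinatorics.
\end{itemize}

Several of our tools come from earlier work. The differential equation attached to a Yule tree is that of the sums of \citet{Wil51}. Keeping several independent samples in one state, so as to make a polynomial system quadratic, was used for population protocols by \citet{HH22}. The fact that recombination restores independence goes back to \citet{Gei44}. \citet{Pot95} observed that first-order logic can use the left and right turns of a path to keep track of a state. From analog computation we take the coding of a real number as a difference \citep{FLBP17}, the iteration of a map with two copies of the state and a clock \citep{Bra95,GCB08}, and the approximation of the sign by a polynomial differential equation outside a small dead zone \citep{BGP17}. Those simulations use unrestricted feedback, which cascades do not have, so we give our own.

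\subsection{Notations}

A tree is either empty or a pair $(L,R)$ of trees attached to a root. Its number of nodes is $|T|$. For a node $u$, the \emph{subtree} $T_u$ consists of $u$ and all its descendants, and $u\preceq u'$ means that $u'$ belongs to $T_u$. \emph{Definable} always means definable by a first-order formula. We write $\norm{\cdot}$ for the maximum norm, $a_+=\max(a,0)$ and $\ii=\sqrt{-1}$. A real number is \emph{limit-computable} if it is the limit of a computable sequence of rationals. Such a number need not be computable.

\section{Cascades}\label{sec:cascades}

In this section, we introduce the differential equations that first-order logic will be able to follow. Informally, each variable is the probability of a bit, and the bits are arranged in levels. A bit may depend on lower levels in any way, but on its own level only through conjunctions.

\subsection{Definition}

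\begin{definition}[Cascade]\label{def:cascade}
Let $x_1,\ldots,x_m$ be variables, each with an integer \emph{level}. A \emph{signal} is a variable $x_j$ or its complement $1-x_j$. A \emph{rule} for $x_i$ is a triple $(\lambda,g,h)$ where:
\begin{itemize}
\item $\lambda$ is a positive rational;
\item the \emph{guard} $g$ is a product of signals whose levels are lower than that of $x_i$;
\item the \emph{target} $h$ is either $0$ or a product of variables of the same level as $x_i$.
\end{itemize}
Products may be empty and may have repeated factors. A \emph{cascade} is given by a finite list of rules for each variable. Its differential equation is
\[x_i'=f_i(x)=\sum_{(\lambda,g,h)\text{ rule for }x_i}\lambda\,g(x)\big(h(x)-x_i\big),\qquad i=1,\ldots,m.\]
\end{definition}

\begin{remark}[Solutions]
On the cube $[0,1]^m$ we have $f_i\geqslant0$ when $x_i=0$, and $f_i\leqslant0$ when $x_i=1$. A solution starting in the cube thus exists for all $t\geqslant0$ and stays in the cube. We only consider such solutions.
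\end{remark}

\subsection{Stability properties}

We build cascades by adding new levels on top, which does not affect the existing variables. A \emph{rate} is a linear combination, with nonnegative rational coefficients, of products of existing signals.

\begin{lemma}[Riccati equations]\label{lem:riccati}
Let $a,b,c$ be rates. One can add a signal $u$ that satisfies
\[u'=a(1-u)-bu+cu(1-u).\]
\end{lemma}

\begin{proof}
For $x=1-u$ the equation reads $x'=a(0-x)+b(1-x)+c(x^2-x)$.
\qed\end{proof}

The \emph{weight} of a polynomial $\sum_\kappa c_\kappa v^\kappa$ is $\sum_\kappa|c_\kappa|\,2^{\max(|\kappa|-1,0)}$, where $|\kappa|$ is the degree of the monomial $v^\kappa$. For instance $1$ and $\pm v_j$ have weight $1$.

\begin{lemma}[Signed variables]\label{lem:signed}
Consider a system in new unknowns $v=(v_1,\ldots,v_D)$ in which each $v_j'$ is a sum of terms $c\,(H(v)-v_j)$, where $c$ is a rate and $H$ is a rational polynomial of weight at most $1$. One can add a level with variables $v_j^+,v_j^-$ such that the differences $v_j=v_j^+-v_j^-$ satisfy this system.
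\end{lemma}

\begin{proof}
Substitute $v^+-v^-$ for $v$. A monomial of degree $k\geqslant1$ expands into $2^{k-1}$ products with a plus sign and $2^{k-1}$ with a minus sign. Hence $H(v^+-v^-)=H^+-H^-$, where each $H^\pm$ is a polynomial in $(v^+,v^-)$ with nonnegative coefficients of sum at most $1$. Each $H^\pm$ is thus a convex combination of targets, the missing mass being given to the target $0$. It remains to put the term $c\,(H^\pm-v_j^\pm)$ in the equation of $v_j^\pm$.
\qed\end{proof}

We call a difference of two variables a \emph{signed variable}. It takes values in $[-1,1]$, and its opposite is also a signed variable.

\begin{example}[Iterated logarithms]\label{ex:logs}
Lemma~\ref{lem:riccati} with $a=0$ and $b=c$ gives signals $\eta_1,\ldots,\eta_4$ such that
\[\eta_1'=-\eta_1^2,\qquad\eta_k'=-\eta_1\cdots\eta_{k-1}\,\eta_k^2\quad(k=2,3,4).\]
If their initial values are positive, then $1/\eta_1=t+c_1$ and $1/\eta_{k}=\log(1/\eta_{k-1})+c_k$ for some constants $c_k$. We call $s=1/\eta_2=\log t+O(1)$ the \emph{slow time}, and denote $d/ds$ by a dot. Note that
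\[ds/dt=\eta_1,\qquad\eta_2=1/s,\qquad\eta_4\sim1/\log\log s.\]
By multiplying all rates by $\eta_1$, we can use both lemmas above in slow time. The variables obtained in this way have derivative $O(1/t)$ with respect to $t$.
\end{example}

\begin{example}[Damped oscillator]\label{ex:osc}
Let $c$ be a rate. The equation $\dot Z=c\,(\ii Z-Z)$ for $Z=Z_1+\ii Z_2$ falls under Lemma~\ref{lem:signed}, with the polynomials $-Z_2$ and $Z_1$. If $Z$ is initially nonzero, then $Z=Ce^{(\ii-1)\Theta}$ for a constant $C>0$ and a real function $\Theta$ with $\dot\Theta=c$.
\end{example}

\section{Definability of cascades}\label{sec:definability}

In this section, we prove that a random binary search tree can run a cascade, and that first-order logic can read the result. The price is a small uncertainty in the initial condition.

\begin{theorem}[Cascades are definable]\label{th:compile}
Given a cascade, one of its signals $u$, a point $x^0\in(0,1)^m$ with dyadic coordinates and a rational $\delta>0$, one can compute a first-order sentence $\varphi$ and a rational $\varepsilon>0$ with the following property. The cascade has a solution with $\norm{x(0)-x^0}\leqslant\delta$ such that, if $u'(t)\to0$ along this solution, then
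\[P_n(\varphi)=u(\varepsilon\log n)+o(1).\]
\end{theorem}

Since $\varphi$ can be negated, we may assume that $u$ is a variable. Multiplying all the coefficients $\lambda$ by a common denominator only rescales time, and a rule with an integer coefficient can be replaced by repeated rules. So we also assume that $\lambda=1$ in every rule, and write rules as pairs $(g,h)$.

\subsection{Running a cascade on a tree}

Let $d\geqslant1$ bound the total number of factors of $g$ and $h$ in any rule. The set of \emph{sites} is $V=\{1,\ldots,m\}\times\{1,\ldots,d\}$. The site $(i,k)$ is the $k$-th copy of $x_i$, and it has the level and the rules of $x_i$. A \emph{configuration} is an element $\sigma\in\{0,1\}^V$.

For a rule $(g,h)$, number the factors of $g$ and then those of $h$ consecutively. Define $g[\sigma],h[\sigma]\in\{0,1\}$ by reading the $k$-th factor in the $k$-th copy of its variable. In this way different factors read different sites.

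An \emph{instruction} makes a new configuration from a left configuration $\sigma$ and a right configuration $\sigma'$. There are two kinds:
\begin{itemize}
\item the \emph{crossover} given by $C\subseteq V$ returns $\sigma$ on $C$ and $\sigma'$ outside $C$;
\item the \emph{update} given by a site $\alpha$ and one of its rules $(g,h)$ returns $\sigma$, except that the bit at $\alpha$ is replaced by $h[\sigma']$ when $g[\sigma']=1$.
\end{itemize}
Let $N$ be the number of updates, and let $\varepsilon$ be a power of $1/2$ with $N\varepsilon\leqslant1/2$, to be chosen later. Let $\nu$ be the law that gives probability $\varepsilon$ to each update and shares the rest equally among the crossovers. Let $q^0$ be the law of a configuration with independent bits, the bit at $(i,k)$ having mean $x^0_i$.

A tree has no labels, so the random instructions must come from its shape. For $k\geqslant1$ there are $2^k$ trees with $k+1$ nodes in which no node has two children, and each has probability $1/(k+1)!$. Call them the \emph{seeds}. All the probabilities in $\nu\otimes q^0$ are dyadic. We can thus fix $k$, and give each seed an instruction and a configuration, so that for a uniform seed this pair has law $\nu\otimes q^0$.

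\begin{definition}[Evaluation]\label{def:eval}
A tree is \emph{live} if one of its subtrees, possibly the whole tree, is a seed. A live tree $T=(L,R)$ has an instruction $\iota(T)$ and a configuration $\sigma(T)$:
\begin{itemize}
\item if $T$ is a seed, they are the ones chosen above;
\item if exactly one of $L,R$ is live, they are those of this subtree;
\item if both are live, then $\iota(T)=\iota(L)$, and $\sigma(T)$ is the result of the instruction $\iota(R)$ on $(\sigma(L),\sigma(R))$.
\end{itemize}
\end{definition}

The point of the last case is that the instruction passed upwards has not been used yet.

\begin{lemma}[Fresh instructions]\label{lem:fresh}
Conditionally on $\T_n$ being live, $\iota(\T_n)$ has law $\nu$ and is independent of $\sigma(\T_n)$.
\end{lemma}

\begin{proof}
The smallest live trees are the seeds, for which this holds by construction. For larger $n$, condition on the sizes of $L$ and $R$ and on which of them are live. The two subtrees remain independent. If only one is live, use induction. If both are, then by induction $\iota(L)$ has law $\nu$ and is independent of $(\sigma(L),\sigma(R),\iota(R))$, hence of $\sigma(\T_n)$. Finally, a mixture of laws of the form $\nu\otimes q$ has the same form.
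\qed\end{proof}

\subsection{First-order description}

Definition~\ref{def:eval} describes a tree automaton, and first-order logic cannot evaluate tree automata in general. Here a bit is $0$ exactly when a single downward path explains why, and the sites followed along this path can be recovered from its right turns.

\begin{proposition}[Bits are definable]\label{prop:fo}
For each site $\alpha$, one can compute a first-order formula which expresses that $T_u$ is live and $\sigma(T_u)_\alpha=1$.
\end{proposition}

\begin{proof}
We say that a node $u$ is live, or is a seed, if $T_u$ is. Being a given seed is definable, hence so is being live. The instruction $\iota(T_u)$ is that of the leftmost seed of $T_u$, so it is definable too. Call $u$ a \emph{fork} if it has two live children. A fork \emph{executes} the instruction of its right child.

We proceed by induction on the level. Assume that the bits of all lower levels are definable, and let $\alpha,\beta$ range over the sites of the current level. A fork \emph{fires} $\alpha$ if it executes an update of $\alpha$ whose guard is $1$ at its right child. This is definable, because guards only read lower levels. A fork is \emph{active} if it fires some site of the current level.

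If $u$ is live, is not a seed and does not fire $\alpha$, then its bit at $\alpha$ is copied from a live child $\nxt_\alpha(u)$. This child is definable, and it is the left one whenever $u$ is a fork that executes an update. Starting from a live node $u$ and applying $\nxt_\alpha$ as long as possible, we reach a node $\last_\alpha(u)$ which is a seed or fires $\alpha$. The relation $u^*=\last_\alpha(u)$ is definable. It says that $u\preceq u^*$, that $u^*$ is a seed or fires $\alpha$, and that for all $u'$ with $u\preceq u'\prec u^*$ the node $\nxt_\alpha(u')$ is defined and satisfies $\nxt_\alpha(u')\preceq u^*$.

Let $u$ be an active fork, $\bar u$ its right child and $h$ the target of the update it executes. Write $u\to u'$ if $u'$ is a fork and $u'=\last_\beta(\bar u)$ for a site $\beta$ read by $h$. Call $u$ \emph{null} if $h=0$, or if for some site $\beta$ read by $h$ the node $\last_\beta(\bar u)$ is a seed whose bit at $\beta$ is $0$. Both notions are definable. Since $h$ is $0$ or a conjunction, induction on $|T_u|$ shows that $u$ writes the bit $0$ if and only if there is a chain
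\[u=u_0\to u_1\to\cdots\to u_j=u^*\qquad(j\geqslant0)\]
with $u^*$ null.

It remains to define the existence of such a chain. If $u_l\to u_{l+1}$, the path from $u_l$ to $u_{l+1}$ turns right at $u_l$. It then follows some $\nxt_\beta$, so it turns left at every active fork strictly between them. Consequently the chain, if it exists, consists of $u^*$ and of the active forks $u'\succeq u$ whose right subtree contains $u^*$. This set is definable from $u$ and $u^*$, and is linearly ordered by $\preceq$. A chain from $u$ to $u^*\succeq u$ exists if and only if this set contains $u$ and any two consecutive elements are related by $\to$. This is a first-order condition.

Finally, $\sigma(T_u)_\alpha=0$ if and only if $\last_\alpha(u)$ is a seed whose bit at $\alpha$ is $0$, or a fork that writes $0$.
\qed\end{proof}

\subsection{Law of the configuration}

It is convenient to make the size random. For $t\geqslant0$, the Yule law on trees is
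\[\Y_t(T)=e^{-t}(1-e^{-t})^{|T|}\Pr[\T_{|T|}=T].\]
The recursive definition of $\T_n$ gives, for every nonempty tree $T=(L,R)$,
\begin{equation}\label{eq:yule}
\tfrac{d}{dt}\Y_t(T)=\Y_t(L)\Y_t(R)-\Y_t(T).
\end{equation}
This identity can be summed over any set of nonempty trees, since the sums are power series in $1-e^{-t}$ of radius at least $1$.

Let $\ell(t)$ be the probability of being live under $\Y_t$, and let $q$ be the law of $\sigma(T)$ conditionally on this event. Let $Q(q)$ be the law of the result of an instruction of law $\nu$ on two configurations of law $q$, all three being independent.

\begin{lemma}[Evolution of the law]\label{lem:evolution}
Let $\tau=\int_0^t\ell$. Then $\ell(t)\to1$ and $t-\tau$ is bounded. Moreover $q\to q^0$ as $\tau\to0$, and
\begin{equation}\label{eq:q}
\frac{dq}{d\tau}=Q(q)-q+\mu\,(q^0-q)\qquad(\tau>0),
\end{equation}
where $\mu\geqslant0$, and $\mu\leqslant4e^{-2\tau}$ for $\tau\geqslant1$.
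\end{lemma}

\begin{proof}
Let $b$ be the sum of $\Y_t(L)\Y_t(R)$ over all seeds $(L,R)$. All seeds contribute equally to $b$. Their proper subtrees are not live, so $0\leqslant b\leqslant(1-\ell)^2$. Sum \eqref{eq:yule} over the three cases of Definition~\ref{def:eval}, and use Lemma~\ref{lem:fresh}, to get
\begin{align*}
\ell'&=b+2\ell(1-\ell)+\ell^2-\ell=b+\ell(1-\ell),\\
(\ell q)'&=bq^0+2\ell(1-\ell)q+\ell^2Q(q)-\ell q.
\end{align*}
It follows that $\ell q'=\ell^2(Q(q)-q)+b(q^0-q)$, which is \eqref{eq:q} with $\mu=b/\ell^2$.

The function $\ell$ is nondecreasing and positive for $t>0$, so $\tau$ eventually grows at least linearly. From $\ell'\geqslant\ell(1-\ell)$ we get $1-\ell\leqslant e^{-\tau}$. Thus $\ell\to1$ and $t-\tau=\int_0^t(1-\ell)$ is bounded. For $\tau\geqslant1$ we have $\ell\geqslant1/2$, which gives the bound on $\mu$. Finally, as $t\to0$ the conditional law concentrates on the smallest live trees, which are the seeds.
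\qed\end{proof}

The crossovers make the bits nearly independent, so that their means nearly satisfy a closed equation. In the next two lemmas, the constants hidden in $O(\cdot)$ depend only on the cascade and can be computed from it. In particular they depend neither on $\varepsilon$ nor on the seeds.

\begin{lemma}[Means]\label{lem:means}
Under $q$, all the copies of $x_i$ have the same mean $X_i(\tau)$. We have $\norm{X(1)-x^0}=O(\varepsilon)$ and
\begin{equation}\label{eq:X}
\frac{dX}{d\tau}=\varepsilon f(X)+O(\varepsilon e^{-\tau/8})\qquad(\tau\geqslant1).
\end{equation}
\end{lemma}

\begin{proof}
Write $\E$ for the expectation under $q$, and $M_W=\E\prod_{\alpha\in W}\sigma_\alpha$ for $W\subseteq V$. Let $M_W^0$ be the same moment under $q^0$. Equation \eqref{eq:q} gives
\begin{align}
\frac{dM_W}{d\tau}={}&(1-N\varepsilon)\Big(2^{-|W|}\sum_{C\subseteq W}M_CM_{W\setminus C}-M_W\Big)\notag\\
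&+\varepsilon\sum_{\alpha\in W}\sum_{(g,h)}\big(\E[gh]\,M_{W\setminus\{\alpha\}}-\E[g]\,M_W\big)+\mu\,(M_W^0-M_W),\label{eq:moments}
\end{align}
where $(g,h)$ ranges over the rules of $\alpha$. For a single site $\alpha=(i,k)$ the first term vanishes:
\begin{equation}\label{eq:single}
\frac{dM_\alpha}{d\tau}=\varepsilon\sum_{(g,h)}\big(\E[gh]-\E[g]\,M_\alpha\big)+\mu\,(x_i^0-M_\alpha).
\end{equation}
The difference between the means of two copies of $x_i$ therefore has nonincreasing absolute value. It tends to $0$ as $\tau\to0$, so it is zero. Since the last term of \eqref{eq:single} pulls towards $x_i^0$, we also get $\norm{X(\tau)-x^0}\leqslant N\varepsilon\tau$.

Let $\Pi_W=\prod_{\alpha\in W}M_\alpha$ and $\Delta_W=M_W-\Pi_W$. We show by induction on $|W|$ that $\Delta_W=O(e^{-\tau/8})$ for $\tau\geqslant1$. This is trivial when $|W|\leqslant1$. Otherwise, by \eqref{eq:single},
\[\frac{d\Pi_W}{d\tau}=\varepsilon\sum_{\alpha\in W}\sum_{(g,h)}\big(\E[gh]\,\Pi_{W\setminus\{\alpha\}}-\E[g]\,\Pi_W\big)+O(\mu).\]
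Subtract this from \eqref{eq:moments}. Use $\Pi_C\Pi_{W\setminus C}=\Pi_W$ and isolate the terms $C=\emptyset$ and $C=W$. The result is
\[\frac{d\Delta_W}{d\tau}=-a_W(\tau)\Delta_W+O\Big(\mu+\max_{C\subsetneq W}|\Delta_C|\Big),\]
where $a_W\geqslant(1-N\varepsilon)(1-2^{1-|W|})\geqslant1/4$. The error term is $O(e^{-\tau/8})$ by induction, and $|\Delta_W(1)|\leqslant1$, so the claim follows by integration.

Different factors of a rule read different sites. Hence $\E[g]$ and $\E[gh]$ are linear combinations of the $M_W$, and replacing each $M_W$ by $\Pi_W$ turns them into $g(X)$ and $g(X)h(X)$. The sum in \eqref{eq:single} is thus $f_i(X)+O(e^{-\tau/8})$. The last term is $O(\varepsilon\tau e^{-2\tau})$, which proves \eqref{eq:X}.
\qed\end{proof}

The error in \eqref{eq:X} decays faster than the equation can amplify it. Its whole effect is then a small change of the initial condition.

\begin{lemma}[Shadowing]\label{lem:shadow}
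One can compute $\varepsilon$ so that the cascade has a solution $x$ with $\norm{x(0)-x^0}\leqslant\delta$ and $X(\tau)-x(\varepsilon\tau)\to0$.
\end{lemma}

\begin{proof}
Compose $f$ with the coordinatewise projection of $\R^m$ onto the cube. This gives a bounded vector field with a computable Lipschitz constant $K$. Its flow $\Phi_t$ is defined for all real $t$ and is $e^{K|t|}$-Lipschitz. Assume that $K\varepsilon\leqslant1/32$, and let $y(\tau)=\Phi_{-\varepsilon\tau}(X(\tau))$.

For $1\leqslant\tau\leqslant\tau'\leqslant\tau+1$, Gronwall's lemma and \eqref{eq:X} give
\[\norm{X(\tau')-\Phi_{\varepsilon(\tau'-\tau)}(X(\tau))}=O(\varepsilon e^{-\tau/8}).\]
Apply $\Phi_{-\varepsilon\tau'}$ to get $\norm{y(\tau')-y(\tau)}=O(\varepsilon e^{-3\tau/32})$. Thus $y(\tau)$ has a limit $y^*$, and $\norm{y(\tau)-y^*}=O(\varepsilon e^{-3\tau/32})$. Apply $\Phi_{\varepsilon\tau}$ to get $\norm{X(\tau)-\Phi_{\varepsilon\tau}(y^*)}=O(e^{-\tau/16})$.

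Taking $\tau=1$ shows that $\norm{y^*-x^0}=O(\varepsilon)$. We can therefore compute $\varepsilon$ so small that $y^*$ lies in the cube and within $\delta$ of $x^0$. Then $x(t)=\Phi_t(y^*)$ is the required solution.
\qed\end{proof}

\subsection{Trees of fixed size}

To return to $\T_n$ we use the continuity theorem for Laplace transforms \citep[Section~XIII.1]{Fel71}, in the following form. If positive measures $\omega_n$ on $[0,\infty)$ satisfy $\int e^{-\lambda y}\,d\omega_n(y)\to c/\lambda$ for all $\lambda>0$, then $\omega_n([0,1))\to c$.

\begin{proof}[of Theorem~\ref{th:compile}]
Take $\varepsilon$ and the solution given by Lemma~\ref{lem:shadow}. By Proposition~\ref{prop:fo}, there is a first-order sentence $\psi$ saying that the tree is live and that the first copy of $u$ has value $1$ at the root. Assume that $u'\to0$. By Lemmas~\ref{lem:evolution} and~\ref{lem:shadow}, the probability $A(t)$ of $\psi$ under $\Y_t$ satisfies
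\[A(t)=\ell(t)\big(u(\varepsilon\tau)+o(1)\big)=u(\varepsilon t)+o(1).\]

Let $\varphi$ say that the left subtree of the root satisfies $\psi$. Let $\omega_n$ be the measure with mass $P_k(\psi)/n$ at $k/n$ for each $k\geqslant0$. Since the size of the left subtree is uniform, $P_n(\varphi)=\omega_n([0,1))$. For $\lambda>0$ define $t_n$ by $e^{-t_n}=1-e^{-\lambda/n}$. Then $t_n-\log n$ is bounded, and
\[\int e^{-\lambda y}\,d\omega_n(y)=\frac{A(t_n)}{n(1-e^{-\lambda/n})}=\frac{u(\varepsilon\log n)}{\lambda}+o(1).\]
Along any subsequence on which $u(\varepsilon\log n)$ converges, $P_n(\varphi)$ thus converges to the same limit. As $u$ is bounded, this proves the theorem.
\qed\end{proof}

\section{Cascade toolbox}\label{sec:toolbox}

In this section, we show that cascades can compute. There is one obstacle. The weight condition in Lemma~\ref{lem:signed} makes signed variables shrink, as in Example~\ref{ex:osc}, and an amplified value cannot be fed back to a lower level. We let the values shrink, but so slowly that they can still be read from above. The table lists the signals involved.

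\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Signal & Approximate value & See\\
\midrule
$\pos(v)$ & $v_+$ & Lemma~\ref{lem:pos}\\
$\quot(v_1,v_2)$ & $(v_1)_+/((v_1)_++(v_2)_+)$ & Lemma~\ref{lem:quot}\\
$\sg(v)$ & $1$ if $v>0$, and $0$ if $v<0$ & Lemma~\ref{lem:quot}\\
$\out$ & the output of a register machine & Proposition~\ref{prop:sim}\\
\bottomrule
\end{tabular}
\end{center}

Throughout, the cascade contains the signals $\eta_k$ of Example~\ref{ex:logs}, and their initial values are positive. Asymptotic estimates refer to a fixed solution, and their constants may depend on it.

\subsection{Sign and quotient}

A branching process that is barely supercritical survives with a probability proportional to its excess fertility. This lets us subtract two probabilities.

\begin{definition}[Positive part]
For a signed variable $v=v^+-v^-$, let $\pos(v)$ be the signal $u$ given by Lemma~\ref{lem:riccati} with $a=\eta_1$, $b=(1-v^+)+v^-$ and $c=1$. It satisfies
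\[u'=u(v-u)+\eta_1(1-u).\]
\end{definition}

\begin{lemma}[Positive part]\label{lem:pos}
If $v'=O(1/t)$, then $|\pos(v)-v_+|\leqslant t^{-1/4}$ for all large $t$.
\end{lemma}

\begin{proof}
Fix a large $t$, and let $\zeta=t^{-1/4}$ and $J=[t-t^{2/3},t]$. On $J$ we have $|v-v(t)|\leqslant\zeta/2$ and $1/(2t)\leqslant\eta_1\leqslant2/t$.

At any time of $J$ where $u\geqslant v(t)_++\zeta$, we have $u'\leqslant-\zeta^2/2+2/t\leqslant-\zeta^2/4$. This cannot last during the whole of $J$, because $\zeta^2t^{2/3}/4>1$. So $u$ falls below $v(t)_++\zeta$, and it cannot cross this value again within $J$.

At any time of $J$ where $u\leqslant v(t)-\zeta$, we have $u'\geqslant\zeta u/4+1/(2t)$. If this lasted during the whole of $J$, we would get $u(t)\geqslant\frac{2}{\zeta t}(e^{\zeta t^{2/3}/4}-1)>1$. So in the same way $u(t)\geqslant v(t)-\zeta$. Together with $u\geqslant0$, this gives the lower bound.
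\qed\end{proof}

\begin{definition}[Quotient and sign]
For signed variables $v_1,v_2$, let $\quot(v_1,v_2)$ be the signal $w$ given by Lemma~\ref{lem:riccati} with
\[w'=\pos(v_1)(1-w)-\pos(v_2)w.\]
Let $\sg(v)=\quot(v,-v)$.
\end{definition}

\begin{lemma}[Quotient]\label{lem:quot}
Assume that $v_1',v_2'=O(1/t)$, and let $\Sigma=(v_1)_++(v_2)_+$. At every large enough slow time $s$ where $\Sigma\geqslant e^{-s/9}$,
\[\left|\quot(v_1,v_2)-\frac{(v_1)_+}{\Sigma}\right|\leqslant e^{-s/9}.\]
\end{lemma}

\begin{proof}
Let $t$ be the corresponding time. It is of order $e^s$, so $\Sigma(t)\geqslant t^{-1/8}$. By Lemma~\ref{lem:pos}, on $[t-t^{2/3},t]$ we have $w'=v_1(t)_+-\Sigma(t)w+O(t^{-1/4})$. The error at time $t$ is therefore at most
\[e^{-\Sigma(t)t^{2/3}}+O\big(t^{-1/4}/\Sigma(t)\big)=O(t^{-1/8}),\]
which is less than $e^{-s/9}$ for large $s$.
\qed\end{proof}

\begin{example}[A sentence without a limit]
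Take $\dot Z=\eta_2(\ii Z-Z)$ with $Z\neq0$, and $\dot u=\sg(Z_2)-u$. Then $Z_2=\frac Cs\sin(\log s+c)$ for some constants $C>0$ and $c$. The amplitude is far above $e^{-s/9}$, so $u$ oscillates between $0$ and $1$. With Theorem~\ref{th:compile}, this already refutes the convergence law.
\end{example}

\subsection{Register machines}

We now replace a discrete machine by a polynomial map of small weight. The zero tests are only approximate, with a precision $p$ that is part of the state.

\begin{definition}[Register machine]
A \emph{register machine} with $m$ registers is a family of affine maps $F_b:\R^m\to\R^m$ with integer coefficients, indexed by $b\in\{0,1\}^m$. Its \emph{run} is the sequence in $\Z^m$ defined by $n(0)=0$ and $n(j+1)=F_b(n(j))$, where $b_i=1$ if and only if $n_i(j)=0$.
\end{definition}

\begin{remark}[Output]\label{rem:output}
This model contains the counter machines of \citet{Min67}, with one register for each control state. It can also copy several registers in one step. Given a program for a sequence $(r_k)$ of rationals in $[0,1]$, we can thus build the following machine. For $k=0,1,\ldots$, it computes integers $a,a'\geqslant0$ with $r_k=a/(a+a')$, and copies them at once into the first two registers. After the first copy, $n_1,n_2\geqslant0$ and $n_1+n_2\geqslant1$. The \emph{outputs}
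\[\rho_j=\frac{n_1(j)}{n_1(j)+n_2(j)}\]
then form the sequence $(r_k)$, each term being repeated finitely many times.
\end{remark}

\begin{lemma}[Polynomial simulation]\label{lem:poly}
From a register machine one can compute $K\geqslant2$, $\kappa\in(0,1]$ and a polynomial map $H:\R^{m+2}\to\R^{m+2}$, whose components are rational and have weight at most $1$, with the following property. Let $0<p\leqslant1/2$, $v_0=(1,p,0,\ldots,0)$ and $v_{j+1}=H(v_j)$. As long as $32mjK^jp\leqslant1$, we have
\[v_j=c_j\,(1,p,y_j),\qquad\norm{y_j-n(j)}\leqslant p,\qquad c_j\geqslant(\kappa p^{2m})^{(4m+1)^j}.\]
\end{lemma}

\begin{proof}
For $y\in\R^m$ let $\chi_i=p^2/(p^2+y_i^4)$ and $\omega_b(y)=\prod_i\chi_i^{b_i}(1-\chi_i)^{1-b_i}$. The numbers $\omega_b(y)$ are nonnegative and sum to $1$. Define $y_0=0$ and $y_{j+1}=\sum_b\omega_b(y_j)F_b(y_j)$.

Choose $K\geqslant2$ such that every $F_b$ is $K$-Lipschitz and $1+\norm{F_b(y)}\leqslant K(1+\norm{y})$. Then $\norm{F_b(n(j))}\leqslant K^{j+1}$ for all $b$. Let $\delta_j=\norm{y_j-n(j)}$. If $\delta_j\leqslant p$, each $\chi_i$ is within $16p^2$ of the result of the true zero test. The wrong indices $b$ then have total mass at most $16mp^2$, and
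\[\delta_{j+1}\leqslant K\delta_j+32mp^2K^{j+1}.\]
By induction $\delta_j\leqslant32mjK^jp^2\leqslant p$ in the stated range.

It remains to clear the denominators. In coordinates $(U,V,Y)\in\R\times\R\times\R^m$, let $D=\prod_i(U^2V^2+Y_i^4)$ and
\[H(U,V,Y)=\kappa\Big(UD,\;VD,\;\sum_bUF_b(Y/U)\prod_i(U^2V^2)^{b_i}(Y_i^4)^{1-b_i}\Big).\]
This is a polynomial map, since $F_b$ is affine. Its weights are at most $1$ for a small enough rational $\kappa$. By homogeneity $v_j=c_j(1,p,y_j)$, where $c_0=1$ and $c_{j+1}\geqslant\kappa p^{2m}c_j^{4m+1}$. The bound on $c_j$ follows.
\qed\end{proof}

\subsection{Simulation}

The cascade below restarts the machine again and again, with a better precision and for more steps each time. This makes it insensitive to almost all of its initial condition. A slow oscillator $Z$ alternates between resetting and running. A faster oscillator $z$ marks the steps, during which two vectors $A,B\in\R^{m+2}$ update each other in turn. The output is read during the second half of each run.

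\begin{definition}[Simulating cascade]\label{def:sim}
Let $H$ be given by Lemma~\ref{lem:poly} for the machine of Remark~\ref{rem:output}, and let $I=(1,\eta_2,0,\ldots,0)$. Denote by $B_{[1]},B_{[2]}$ the coordinates of $B$ that correspond to the first two registers. On top of $\eta_1,\ldots,\eta_4$, add in this order:
\begin{align*}
\dot Z&=\eta_2\eta_4\,(\ii Z-Z),\\
\run&=\sg(Z_2),\qquad\late=\sg(-Z_1),\\
\dot z&=\run\cdot\eta_2\,(\ii z-z)+(1-\run)(1-z),\\
\tick&=\sg(z_1),\\
\dot A&=\run\cdot\tick\,(H(B)-A),\\
\dot B&=\run\,(1-\tick)(A-B)+(1-\run)(I-B),\\
w&=\quot(B_{[1]},B_{[2]}),\\
\tfrac{d}{ds}\out&=\run\cdot\late\,(w-\out).
\end{align*}
Here $Z=Z_1+\ii Z_2$ and $z=z_1+\ii z_2$, and $A$ and $B$ share one level.
\end{definition}

This is a cascade by Lemmas~\ref{lem:riccati} and~\ref{lem:signed}. Indeed, a term $u-v$ where $u$ is a signal of a lower level, such as $\eta_2$ or $w$, can be written $u(1-v)+(1-u)(0-v)$. All the arguments of $\sg$ and $\quot$ evolve in slow time, so Lemma~\ref{lem:quot} applies to them.

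\begin{proposition}[Simulation]\label{prop:sim}
Consider a solution of this cascade in which $\eta_1,\ldots,\eta_4$ and $Z$ are initially nonzero. Then $\out'(t)\to0$, and $\out(t)$ has the same lower and upper limits as $(r_k)$.
\end{proposition}

\begin{proof}
The first claim holds because $\out$ evolves in slow time. We work in slow time from now on.

\emph{Epochs.} By Example~\ref{ex:osc}, $Z=Ce^{(\ii-1)\Theta}$ with $\dot\Theta=\eta_4/s$. Thus $\Theta\to\infty$ and $e^\Theta=O(s)$. For a large integer $k$, let $S^-<S<S^*<S^+$ be the times at which $\Theta-2\pi k$ equals $-\pi$, $0$, $\pi/2$ and $\pi$. We call $[S^-,S^+]$ an \emph{epoch}. The epochs cover all large times, and all estimates below are for $k\to\infty$.

Let $\Lambda=\log\log S$. On $[\sqrt S,S^2]$ we have $\eta_4\sim1/\Lambda$, hence
\[\Theta(s)-\Theta(S)=(1+o(1))\frac{\log(s/S)}{\Lambda}.\]
The epoch is therefore contained in $[\sqrt S,S^2]$, and
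\begin{equation}\label{eq:epoch}
\log\frac{S}{S^-}\sim\pi\Lambda,\qquad\log\frac{S^*}{S}\sim\frac{\pi\Lambda}{2},\qquad\log\frac{S^+}{S}\sim\pi\Lambda.
\end{equation}
Also, $\Lambda$ increases by $o(1)$ from one epoch to the next.

Call a quantity \emph{negligible} if it is $O(\exp(-S^c))$ for some $c>0$, and \emph{moderate} if it is $O(\exp((\log S)^c))$ for some $c$. In both cases the constants must be independent of the epoch. A negligible quantity times a moderate one is negligible. The length of the epoch is moderate, and $e^{-s/9}$ is negligible on it.

\emph{Gates.} Let $v$ be one of $Z_2,-Z_1,z_1$. Suppose that on a subinterval $J$ of the epoch, $v$ differs negligibly from $a(s)\sin\phi(s)$. Suppose also that $a$ and $\dot\phi$ are positive, and that $1/a$, $1/\dot\phi$ and the increase of $\phi$ on $J$ are moderate. We claim that
\begin{equation}\label{eq:gate}
\int_J\big|\sg(v)-\mathbf 1[\sin\phi>0]\big|\,ds\quad\text{is negligible.}
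\end{equation}
Let $\xi$ be a negligible bound for both $|v-a\sin\phi|$ and $e^{-s/9}$. Where $|a\sin\phi|\geqslant2\xi$, the integrand is at most $\xi$ by Lemma~\ref{lem:quot}. The rest of $J$ has length at most $\xi$ times a moderate quantity. This proves the claim.

All variables are bounded. So by \eqref{eq:gate}, replacing a gate by the corresponding indicator changes the equations by a term with negligible integral. In an equation $\dot y=-\lambda(s)y+r(s)$ with $\operatorname{Re}\lambda\geqslant0$, such a term changes the solution negligibly. We use this fact repeatedly. In particular, on the epoch we may replace $\run$ by the indicator of $[S,S^+]$, and $\run\cdot\late$ by that of $[S^*,S^+]$.

\emph{Reset.} On $[S/2,S]\subseteq[S^-,S]$, the equations become $\dot z=1-z$ and $\dot B=I-B$. The second coordinate of $I$ is $1/s$, which lies in $[1/S,2/S]$. Hence, up to negligible errors,
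\[z(S)=1,\qquad B(S)=v_0=(1,p,0,\ldots,0)\quad\text{for some }p\in[1/S,2/S].\]
Let $v_j$ be as in Lemma~\ref{lem:poly}. For $j\leqslant\Lambda$, both $K^j$ and $(4m+1)^j$ are bounded by a power of $\log S$. So the lemma applies to all these $j$, and $1/c_j$ is moderate. Moreover $\norm{v_j}\leqslant1$ by the weight condition.

\emph{Run.} On $[S,S^+]$, the equation of $z$ becomes $\dot z=(\ii-1)z/s$. Thus $z_1$ differs negligibly from $e^{-\theta}\cos\theta$, where $\theta=\log(s/S)$. By \eqref{eq:gate}, we may replace $\tick$ by $\mathbf 1[\cos\theta>0]$.

Let $s_0=S$ and $s_l=Se^{(l-1/2)\pi}$ for $l\geqslant1$. Consecutive times $s_l$ are at least $S$ apart. By \eqref{eq:epoch}, $s_{2j}\leqslant S^+$ implies $j\leqslant(\frac12+o(1))\Lambda$. Let $E_j=\norm{B(s_{2j})-v_j}$. Let $\xi\geqslant e^{-S}$ now be a negligible bound for $E_0$ and for the integrals of the errors made by replacing the gates. Up to time $S^+$, there are two alternating phases.
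\begin{itemize}
\item On $[s_{2j},s_{2j+1}]$, the equations are $\dot B=0$ and $\dot A=H(B)-A$. Hence $B=v_j+O(E_j+\xi)$ throughout. Since $H$ is Lipschitz on $[-1,1]^{m+2}$, we get $A(s_{2j+1})=v_{j+1}+O(E_j+\xi)$.
\item On $[s_{2j+1},s_{2j+2}]$, the equations are $\dot A=0$ and $\dot B=A-B$. Hence $B(s)=\lambda v_j+(1-\lambda)v_{j+1}+O(E_j+\xi)$, where $\lambda=e^{s_{2j+1}-s}$.
\end{itemize}
In particular $E_{j+1}=O(E_j+\xi)$. There are at most $\Lambda$ steps, so every $E_j$ is at most $\xi$ times a power of $\log S$, and is negligible.

\emph{Reading.} Let $s\in[S^*,S^+]$, and let $j$ be such that $s_{2j}\leqslant s\leqslant s_{2j+2}$. By \eqref{eq:epoch}, $j\geqslant(\frac14-o(1))\Lambda$, so $j$ is large. We have just seen that $B(s)$ is negligibly far from a convex combination of $v_j$ and $v_{j+1}$. By Lemma~\ref{lem:poly}, this gives
\[B_{[i]}(s)=c\,(\bar n_i+o(1))\qquad(i=1,2),\]
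where $c\geqslant\min(c_j,c_{j+1})$ and $\bar n$ is a convex combination of $n(j)$ and $n(j+1)$. We have $\bar n_1,\bar n_2\geqslant0$ and $\bar n_1+\bar n_2\geqslant1$, and $1/c$ is moderate. Lemma~\ref{lem:quot} thus applies, and uniformly in $s$,
\[w(s)=\frac{\bar n_1}{\bar n_1+\bar n_2}+o(1).\]
This fraction lies between $\rho_j$ and $\rho_{j+1}$. It equals $\rho_j$ when $s\leqslant s_{2j+1}$.

\emph{Output.} Let $r_-$ and $r_+$ be the lower and upper limits of $(r_k)$. They are also those of $(\rho_j)$. Up to negligible errors, $\out$ is constant on $[S^-,S^*]$ and satisfies $\frac{d}{ds}\out=w-\out$ on $[S^*,S^+]$. On the second interval, whose length tends to infinity, $w$ is within $o(1)$ of $[r_-,r_+]$. So the same is true of $\out$ at the end of each epoch, and then at all times of the next epoch. This shows that
\[r_-\leqslant\liminf\out\leqslant\limsup\out\leqslant r_+.\]

Conversely, let $j$ be large. Since $\Lambda$ tends to infinity by steps of size $o(1)$, there is an epoch with $0.3\Lambda\leqslant j\leqslant0.4\Lambda$. By \eqref{eq:epoch}, in this epoch $[s_{2j},s_{2j+1}]\subseteq[S^*,S^+]$, and so $\out(s_{2j+1})=\rho_j+o(1)$. Hence $r_-$ and $r_+$ are both limit points of $\out$.
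\qed\end{proof}

\section{Limit probabilities}\label{sec:limits}

In this section, we put the two halves of the proof together. We then look at what the result says about logic, and about the asymptotics of combinatorial systems.

\subsection{Convergence and decidability}

\begin{theorem}[Prescribed limits]\label{th:main}
From a program for a sequence $(r_k)$ of rationals in $[0,1]$, one can compute a first-order sentence $\varphi$ such that $P_{n+1}(\varphi)-P_n(\varphi)\to0$ and
\[\liminf_{n\to\infty}P_n(\varphi)=\liminf_{k\to\infty}r_k,\qquad\limsup_{n\to\infty}P_n(\varphi)=\limsup_{k\to\infty}r_k.\]
\end{theorem}

\begin{proof}
Take the cascade of Definition~\ref{def:sim}. Let all the coordinates of $x^0$ be $1/2$, except $Z_1^+=3/4$ and $Z_1^-=1/4$. Proposition~\ref{prop:sim} applies to every solution that starts within $\delta=1/8$ of $x^0$. Theorem~\ref{th:compile} then gives $\varphi$ with $P_n(\varphi)=\out(\varepsilon\log n)+o(1)$ for one of these solutions. The gaps between the times $\varepsilon\log n$ tend to $0$ and $\out'$ is bounded, so the result follows.
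\qed\end{proof}

\begin{corollary}[No convergence law]\label{cor:nolimit}
There is a first-order sentence whose probability has lower limit $0$ and upper limit $1$ along every arithmetic progression.
\end{corollary}

\begin{proof}
Take $r_k=k\bmod2$, and use $P_{n+1}(\varphi)-P_n(\varphi)\to0$.
\qed\end{proof}

\begin{corollary}[Possible limits]\label{cor:limits}
A number of $[0,1]$ is the limit of $P_n(\varphi)$ for some first-order sentence $\varphi$ if and only if it is limit-computable.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{th:main}. For the other, $P_n(\varphi)$ is a rational number that can be computed by listing the trees of size $n$.
\qed\end{proof}

\begin{corollary}[Undecidability]\label{cor:undec}
The set of first-order sentences with $P_n(\varphi)\to0$ is $\Pi^0_3$-complete, and so is the set of those with $P_n(\varphi)\to1$. No decidable set contains one of them and avoids the other.
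\end{corollary}

\begin{proof}
Negation exchanges the two sets, and they are $\Pi^0_3$ by the definition of a limit. Finiteness of a recursively enumerable set is $\Sigma^0_2$-complete \citep{Soa87}. So any $\Pi^0_3$ statement can be put effectively in the form ``all the sets $W_0,W_1,\ldots$ are finite'', for a uniformly recursively enumerable sequence of sets. Let $r_k=2^{-i}$ for the least $i\leqslant k$ such that $W_i$ receives a new element at stage $k$, and $r_k=0$ if there is none. Then $r_k\to0$ if and only if the statement holds, and Theorem~\ref{th:main} gives the reduction.

For the last claim, let $r_k$ be $1$ if a given Turing machine halts within $k$ steps, and $0$ otherwise. A decidable separating set would solve the halting problem.
\qed\end{proof}

\begin{remark}[The ancestor relation]
With the two child relations alone, first-order logic obeys a zero-one law. By Hanf's locality theorem \citep[Chapter~4]{Lib04}, a sentence then depends only on the number of nodes with each type of $r$-neighborhood, counted up to a threshold. With probability tending to $1$, the first $2r+1$ levels of $\T_n$ are full, and any fixed tree occurs as a subtree more often than the threshold \citep{Ald91}. These two facts determine all the counts.
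\end{remark}

\begin{remark}[Recursive trees]
In the uniform attachment tree, order the children of each node by age. Delete the root, and take the oldest child as left child and the next younger sibling as right child. This classical correspondence turns the tree with $n+1$ nodes into $\T_n$. The three relations of $\T_n$ are definable from the ancestor relation and the order on siblings. Theorem~\ref{th:main} therefore also holds for uniform attachment trees in this language, although the underlying graph obeys the zero-one law of \citet{MZ21}.
\end{remark}

\subsection{Combinatorial systems}

A first-order sentence can be translated effectively into a deterministic tree automaton \citep{TW68}. Such an automaton has a finite set of states, a state $a_0$ for the empty tree, an operation $*$ that gives the state of $(L,R)$ from those of $L$ and $R$, and a set $F$ of accepting states. By Corollary~\ref{cor:undec}, sparseness of regular tree languages is $\Pi^0_3$-complete for the binary search tree distribution.

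Let $G_a(z)=\sum_n\Pr[\T_n\text{ has state }a]\,z^n$. This is also the exponential generating function of the increasing binary trees of state $a$. The recursive definition of $\T_n$ gives
\begin{equation}\label{eq:system}
G_a(z)=\mathbf 1[a=a_0]+\int_0^z\sum_{b*c=a}G_bG_c,\qquad\sum_{a\in F}G_a(z)=\sum_nP_n(\varphi)z^n.
\end{equation}

Positive polynomial systems without integrals are well understood. \citet{BD15} proved that their critical exponents are dyadic rationals. \citet{PS25} compute their asymptotic expansions, and under Schanuel's conjecture they also treat systems with sets and cycles when the singularities are algebraic-logarithmic. Nothing of the sort can hold for \eqref{eq:system}. By Theorem~\ref{th:main}, no algorithm can find the limit of the coefficients, even if it is promised to be $1/2$ or $1$. Our last result shows that the exponents need not be computable either.

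\begin{theorem}[Decay exponents]
Let $\gamma\geqslant0$. There is a first-order sentence $\chi$ with $P_n(\chi)=n^{-\gamma+o(1)}$ if and only if $\gamma$ is limit-computable.
\end{theorem}

\begin{proof}
If $\chi$ exists, then $\gamma$ is the limit of $-\log P_n(\chi)/\log n$, so it is limit-computable.

Conversely, assume first that $\gamma<1$. By Corollary~\ref{cor:limits}, there is $\varphi$ with $P_n(\varphi)\to p=1-\gamma$. We may assume that $\varphi$ holds in the empty tree. Let $\chi$ say that the right subtree of every node of the leftmost branch satisfies $\varphi$. Then $R_n=P_n(\chi)$ is positive, and
\[R_n=\frac1n\sum_{k<n}R_k\,P_{n-1-k}(\varphi)\qquad(n\geqslant1).\]
For $c>0$ let $b_n=(n+1)^{c-1}$. Since $P_n(\varphi)\to p$,
\[\frac1n\sum_{k<n}b_k\,P_{n-1-k}(\varphi)\sim\frac pc\,b_n.\]
If $c>p$, the left-hand side is at most $b_n$ for large $n$, and induction gives $R_n=O(b_n)$. If $c<p$, it is at least $b_n$ for large $n$, and induction gives $b_n=O(R_n)$. Thus $R_n=n^{p-1+o(1)}=n^{-\gamma+o(1)}$.

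To increase the exponent by $1$, say that the root has no right child and that its left subtree satisfies $\chi$. This sentence has probability $P_{n-1}(\chi)/n$. Repeating this step gives every limit-computable $\gamma\geqslant0$.
\qed\end{proof}

\begin{thebibliography}{99}

\bibitem[Aldous(1991)]{Ald91}
Aldous, D., 1991. Asymptotic fringe distributions for general families of random trees. Ann. Appl. Probab. 1, 228--266.

\bibitem[Banderier and Drmota(2015)]{BD15}
Banderier, C., Drmota, M., 2015. Formulae and asymptotics for coefficients of algebraic functions. Combin. Probab. Comput. 24, 1--53.

\bibitem[Bergeron et~al.(1992)]{BFS92}
Bergeron, F., Flajolet, P., Salvy, B., 1992. Varieties of increasing trees. In: CAAP '92. LNCS 581, pp. 24--48.

\bibitem[Bournez et~al.(2017)]{BGP17}
Bournez, O., Gra\c{c}a, D., Pouly, A., 2017. On the functions generated by the general purpose analog computer. Inform. and Comput. 257, 34--57.

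\bibitem[Branicky(1995)]{Bra95}
Branicky, M.~S., 1995. Universal computation and other capabilities of hybrid and continuous dynamical systems. Theoret. Comput. Sci. 138, 67--100.

\bibitem[Chauvin et~al.(2011)]{CGM11}
Chauvin, B., Gardy, D., Mailler, C., 2011. The growing trees distribution on Boolean functions. In: ANALCO 2011. SIAM.

\bibitem[Compton et~al.(1987)]{CHS87}
Compton, K.~J., Henson, C.~W., Shelah, S., 1987. Nonconvergence, undecidability, and intractability in asymptotic problems. Ann. Pure Appl. Logic 36, 207--224.

\bibitem[Eickmeyer and Schindling(2025)]{ES25}
Eickmeyer, K., Schindling, G., 2025. Deciding sparseness of regular languages of finite trees and infinite words. arXiv:2507.03465.

\bibitem[Fages et~al.(2017)]{FLBP17}
Fages, F., Le~Guludec, G., Bournez, O., Pouly, A., 2017. Strong Turing completeness of continuous chemical reaction networks and compilation of mixed analog-digital programs. In: CMSB 2017. LNCS 10545, pp. 108--127.

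\bibitem[Fagin(1976)]{Fag76}
Fagin, R., 1976. Probabilities on finite models. J. Symbolic Logic 41, 50--58.

\bibitem[Feller(1971)]{Fel71}
Feller, W., 1971. An Introduction to Probability Theory and Its Applications, Vol.~II, 2nd Edition. Wiley.

\bibitem[Foy and Woods(1990)]{FW90}
Foy, J., Woods, A.~R., 1990. Probabilities of sentences about two linear orderings. In: Feasible Mathematics. Birkh\"auser, pp. 181--193.

\bibitem[Geiringer(1944)]{Gei44}
Geiringer, H., 1944. On the probability theory of linkage in Mendelian heredity. Ann. Math. Statist. 15, 25--57.

\bibitem[Glebskii et~al.(1969)]{GKLT69}
Glebskii, Y.~V., Kogan, D.~I., Liogon'kii, M.~I., Talanov, V.~A., 1969. Range and degree of realizability of formulas in the restricted predicate calculus. Cybernetics 5, 142--154.

\bibitem[Gra\c{c}a et~al.(2008)]{GCB08}
Gra\c{c}a, D.~S., Campagnolo, M.~L., Buescu, J., 2008. Computability with polynomial differential equations. Adv. in Appl. Math. 40, 330--349.

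\bibitem[Hibbard(1962)]{Hib62}
Hibbard, T.~N., 1962. Some combinatorial properties of certain trees with applications to searching and sorting. J. ACM 9, 13--28.

\bibitem[Huang and Huls(2022)]{HH22}
Huang, X., Huls, R.~N., 2022. Computing real numbers with large-population protocols having a continuum of equilibria. arXiv:2206.06594.

\bibitem[Koechlin and Rotondo(2021)]{KR21}
Koechlin, F., Rotondo, P., 2021. Absorbing patterns in BST-like expression-trees. In: STACS 2021. LIPIcs 187, article 48.

\bibitem[Libkin(2004)]{Lib04}
Libkin, L., 2004. Elements of Finite Model Theory. Springer.

\bibitem[Malyshkin and Zhukovskii(2021)]{MZ21}
Malyshkin, Y.~A., Zhukovskii, M.~E., 2021. MSO 0-1 law for recursive random trees. Statist. Probab. Lett. 173. arXiv:2007.14768.

\bibitem[McColm(2002)]{McC02}
McColm, G.~L., 2002. MSO zero-one laws on random labelled acyclic graphs. Discrete Math. 254, 331--347.

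\bibitem[Minsky(1967)]{Min67}
Minsky, M.~L., 1967. Computation: Finite and Infinite Machines. Prentice-Hall.

\bibitem[Niwi\'nski et~al.(2023)]{NPS23}
Niwi\'nski, D., Parys, P., Skrzypczak, M., 2023. On the computability of measures of regular sets of infinite trees. arXiv:2304.12158.

\bibitem[Pivoteau and Salvy(2025)]{PS25}
Pivoteau, C., Salvy, B., 2025. Effective asymptotics of combinatorial systems. arXiv:2508.20008.

\bibitem[Potthoff(1995)]{Pot95}
Potthoff, A., 1995. First-order logic on finite trees. In: TAPSOFT '95. LNCS 915.

\bibitem[Soare(1987)]{Soa87}
Soare, R.~I., 1987. Recursively Enumerable Sets and Degrees. Springer.

\bibitem[Thatcher and Wright(1968)]{TW68}
Thatcher, J.~W., Wright, J.~B., 1968. Generalized finite automata theory with an application to a decision problem of second-order logic. Math. Systems Theory 2, 57--81.

\bibitem[Wild(1951)]{Wil51}
Wild, E., 1951. On Boltzmann's equation in the kinetic theory of gases. Proc. Cambridge Philos. Soc. 47, 602--609.

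\bibitem[Woods(1997)]{Woo97}
Woods, A.~R., 1997. Coloring rules for finite trees, and probabilities of monadic second order sentences. Random Structures Algorithms 10, 453--485.

\end{thebibliography}

\end{document}
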